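\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
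\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Terminal orders]{Terminal orders and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16H10, 14F22, 14E30, 13C14}

\begin{abstract}
We show that terminal orders need not be Cohen--Macaulay, even if one is
allowed to change the order and the algebra within the Brauer class. The
examples live on smooth fourfolds, and one of them is a quaternion algebra
ramified along the cone over a Kummer surface. The obstruction is the depth of
the cyclic cover of the ramification divisor. For ramification of index two
along a normal divisor, there is no other local obstruction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a complex variety, and $\alpha$ be a class in the Brauer group of its
function field. The maximal orders on $X$ in the central simple algebras of
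class $\alpha$ may be regarded as noncommutative normal varieties. Chan and
Ingalls \cite{CI 2005} developed a minimal model program for them in dimension
two, where the terminal orders play the role of smooth surfaces. The program was
extended to higher dimensions in \cite{CCT}. There it operates on pairs
$(X,\alpha)$, and much less is known about the orders on the resulting terminal
models. The authors of \cite{CCT} ask to what extent these orders are determined.
Recently, Chan and Ingalls \cite{CI 2026} constructed terminal orders on
threefolds, and proved in certain cases that the Cohen--Macaulay maximal orders
are unique up to Morita equivalence.

Commutative terminal singularities are Cohen--Macaulay, by a theorem of Elkik
\cite{Elkik}. Does this carry over to orders? One has to phrase the problem with
some care. In dimension at least three, unramified algebras on a smooth variety
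contain maximal orders that are not locally free \cite{Antieau; Chan}, and
Antieau and Williams \cite{Antieau; Williams} found an unramified division
algebra that contains no locally free maximal order at all. For quasiprojective
$X$, both defects disappear after a change of the algebra within its class,
thanks to Gabber's theorem on Azumaya algebras \cite{Gabber}, \cite{de Jong}.
So the problem is whether every terminal pair $(X,\alpha)$ admits, at least
locally, \emph{some} Cohen--Macaulay maximal order in \emph{some} algebra of
class $\alpha$. To our knowledge this has been open.

The purpose of this paper is to give a negative answer. We construct terminal
classes of period two and three on $\Aff^4$ for which no maximal order is
Cohen--Macaulay at the origin, not even after completion. The first is the
quaternion algebra attached to a quadratic line complex. The phenomenon also
occurs on smooth projective fourfolds on which the canonical divisor of the
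order is ample, that is, at the very end of the minimal model program. Along
the way we meet a Fano pair $(\PP^3,\beta)$ all of whose locally free maximal
orders $\shA$ have $H^1(\PP^3,\shA)\neq 0$.

Since the degree of the algebra is unbounded, we need an obstruction that
depends on $\alpha$ alone. Suppose that $X$ is smooth and that $\alpha$ ramifies
along a normal divisor $D$. The residue of $\alpha$ defines a cyclic cover of
$D$. If a maximal order is locally free, so is its dual. By a formula going back
to Artin (compare \cite{Artin; de Jong}), the dual is locally isomorphic to the
radical of the order along $D$, whence the quotient by this radical is
Cohen--Macaulay. Our point is that the quotient contains the structure sheaf of
the cyclic cover as a direct summand. It then suffices to arrange that the cover
is a cone over an abelian surface. Such a cone is not Cohen--Macaulay, but it is
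log canonical, and this is enough to make the pair terminal.

One may wonder how precise the obstruction is. In the Appendix we prove the
converse for double covers, by combining Clifford algebras with the symmetric
resolutions studied by Catanese \cite{Catanese}. In particular, four is the
smallest dimension in which a class of period two with normal ramification
divisor can be a counterexample. We do not decide whether all terminal pairs of
dimension three admit Cohen--Macaulay maximal orders.

\section{Maximal orders and terminal pairs}
\label{maximal orders}

This section fixes terminology and contains two preliminary computations. All
rings contain $\QQ$. Our references for orders are \cite{Auslander; Goldman} and
\cite{Reiner}, and for singularities of pairs we use \cite{Kollar; Mori}.

Let $R$ be a normal noetherian domain with field of fractions $K$, and $Q$ be a
central simple $K$-algebra. An \emph{order} is a finite $R$-subalgebra
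$\Lambda\subset Q$ with $K\Lambda=Q$. Given $\alpha\in\Br(K)$, a
\emph{maximal order for $\alpha$} is a maximal order in any central simple
algebra of class $\alpha$. An order is maximal if and only if it is reflexive
and its localizations at the primes of height one are maximal
(\cite{Auslander; Goldman}, Theorem 1.5). We call $\Lambda$
\emph{Cohen--Macaulay} if it is a maximal Cohen--Macaulay $R$-module. For
regular $R$, this means that $\Lambda$ is a projective $R$-module.

Write $\Tr=\Tr_{Q/K}$ for the trace of left multiplication. The form $\Tr(xy)$
is symmetric and nondegenerate, and identifies $\Hom_R(\Lambda,R)$ with the
two-sided fractional ideal
$$
\Lambda^\sharp=\{x\in Q\mid \Tr(x\Lambda)\subset R\}.
$$
It contains $\Lambda$, and its formation commutes with localization.

Suppose for the moment that $R$ is a discrete valuation ring, with uniformizer
$t$ and residue field $k$. Let $J\subset\Lambda$ be the Jacobson radical, and
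set $\Sigma=\Lambda/J$. We shall use the following standard facts. The order
$\Lambda$ is maximal if and only if $J$ is a projective left $\Lambda$-module
and $\Sigma$ is simple (\cite{Auslander; Goldman}, \S 2). In this case every
two-sided fractional ideal is of the form $J^m$ with $m\in\ZZ$ (\cite{Reiner},
\S 18 and \S 22), and the center $k'$ of $\Sigma$ is the cyclic extension of $k$
cut out by the residue $\partial(\alpha)\in H^1(k,\QQ/\ZZ)$; see
\cite{Artin; Mumford} and \cite{Saltman}, Chapter 10. The degree $[k':k]$ is
called the \emph{ramification index}. If it equals one, we say that $\alpha$ is
\emph{unramified}; then the maximal orders are Azumaya algebras, and
$J=t\Lambda$.

The following is well known. We include the short argument, because everything
else depends on it.

\begin{lemma}
\label{dual lattice}
Let $\Lambda$ be a maximal order over a discrete valuation ring as above. Then
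$t\Lambda^\sharp=J$. Moreover, there is a rational number $c>0$ so that the
class of $\Tr(a)$ in $k$ equals $c\Tr_{\Sigma/k}(\bar a)$ for all $a\in\Lambda$.
\end{lemma}

\proof
The powers of $J$ induce a finite filtration on the left module
$\Lambda/t\Lambda$. Its subquotients are sums of copies of the unique simple
$\Sigma$-module, and so is $\Sigma$. This gives the second assertion, with
$c=\dim_K(Q)/\dim_k(\Sigma)$. In particular $\Tr(J)\subset tR$, whence
$J\subset t\Lambda^\sharp$. Thus $t\Lambda^\sharp=J^m$ for some $m\leq 1$. If
$m\leq 0$, then $1\in t\Lambda^\sharp$, and $\Tr(1)=\dim_K(Q)$ lies in $tR$.
This is impossible, because $\QQ\subset R$.
\qed

\medskip
Now let $X$ be a smooth complex variety, and $\alpha\in\Br(\CC(X))$. Every prime
divisor $E$ on a normal birational model of $X$ has a ramification index $e_E$.
Set
$$
\Delta=\sum_{D\subset X}(1-1/e_D)D,
$$
where the sum runs over the prime divisors on $X$. One regards $K_X+\Delta$ as
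the canonical divisor of the maximal orders for $\alpha$. Let $a(E;X,\Delta)$
denote the usual discrepancy. The next notion is taken from \cite{CCT},
Section 2.2, where it is called b-terminal.

\begin{definition}
\label{terminal}
The pair $(X,\alpha)$ is \emph{terminal} if $a(E;X,\Delta)+1-1/e_E>0$ for every
exceptional divisor $E$ over $X$. The maximal orders for $\alpha$ on $X$ are
then called \emph{terminal orders}.
\end{definition}

This certainly holds if $(X,\Delta)$ is terminal in the usual sense, that is, if
all these discrepancies are positive. Our examples have the stronger property,
for the following reason:

\begin{proposition}
\label{terminal criterion}
Let $D$ be a normal prime divisor on a smooth complex fourfold $X$. Suppose that
$D$ is log canonical, and log terminal outside a finite set. Then $(X,cD)$ is
terminal for all rational numbers $0\leq c<3/4$.
\end{proposition}

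\proof
Fix an exceptional divisor $E$ over $X$, and set $l(c)=a(E;X,cD)+1$. Then
$$
l(c)=(1-c)\,l(0)+c\,l(1),
$$
and we have to show $l(c)>1$. Since $X$ is smooth, $l(0)$ is at least the
codimension of the center of $E$. By inversion of adjunction \cite{Kawakita},
the pair $(X,D)$ is log canonical, so $l(1)\geq 0$. If the center is a closed
point, we get $l(c)\geq 4(1-c)>1$.

Otherwise we may remove the finite set and assume that $D$ is log terminal. Then
$(X,D)$ is purely log terminal by \cite{Kollar; Mori}, Theorem 5.50, so
$l(1)>0$. This number is an integer, because $K_X+D$ is Cartier. Hence
$l(c)\geq 2(1-c)+c>1$.
\qed

\section{The ramification cover}
\label{ramification cover}

Our next goal is to extract from a Cohen--Macaulay maximal order a direct
summand that depends only on the Brauer class. We work in the following
situation. Let $R$ be a regular noetherian domain, and $f\in R$ be a nonzero
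element so that $S=R/fR$ is a normal domain. Let $\alpha\in\Br(K)$ be unramified
at all primes of height one other than $\idp=fR$. The residue at $\idp$ defines
a cyclic extension $k'$ of the field of fractions $k$ of $S$.

\begin{definition}
The integral closure $B$ of $S$ in $k'$ is called the \emph{ramification cover}
of $\alpha$.
\end{definition}

This is a normal domain, finite over $S$. If $\Lambda$ is a maximal order for
$\alpha$, and $J\subset\Lambda_\idp$ is the radical, then $B$ lies in the center
of the simple algebra $\Sigma=\Lambda_\idp/J$. It is not obvious that $B$ lies
in the image of $\Lambda$, and this is the main content of the following result.

\begin{proposition}
\label{direct summand}
Let $\Lambda$ be a Cohen--Macaulay maximal order for $\alpha$.
\begin{enumerate}
\item We have $f\Lambda\subset f\Lambda^\sharp\subset\Lambda$. The quotient
$\bar\Lambda=\Lambda/f\Lambda^\sharp$ is a subring of $\Sigma$, and a maximal
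Cohen--Macaulay $S$-module.
\item The ring $B$ is contained in $\bar\Lambda$, and
$\rho=\Tr_{\Sigma/k'}/\dim_{k'}(\Sigma)$ defines an $S$-linear retraction
$\bar\Lambda\ra B$.
\item The extension $S\subset B$ is \'etale in codimension one.
\end{enumerate}
\end{proposition}

\proof
The $R$-modules $\Lambda$ and $\Lambda^\sharp$ are projective, so each is the
intersection of its localizations at the primes of height one. At a prime other
than $\idp$, the element $f$ is a unit, and $\Lambda^\sharp$ coincides with
$\Lambda$ by Lemma \ref{dual lattice}. At $\idp$, the same lemma gives
$f\Lambda^\sharp_\idp=J$. This proves the inclusions in (i), and shows
$\bar\Lambda_\idp=\Sigma$. The exact sequence
\begin{equation}
\label{basic sequence}
0\lra\Lambda^\sharp\stackrel{f}{\lra}\Lambda\lra\bar\Lambda\lra 0
\end{equation}
and the Auslander--Buchsbaum formula show that $\bar\Lambda$ is a maximal
Cohen--Macaulay $S$-module. As $S$ is a normal domain, $\bar\Lambda$ is
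reflexive over $S$. So it embeds into $\Sigma$, and
$\bar\Lambda=\bigcap\bar\Lambda_\idq$, where $\idq$ runs through the primes of
height one in $S$.

We claim that for each such prime
\begin{equation}
\label{self dual}
\bar\Lambda_\idq=\{x\in\Sigma\mid \Tr_{\Sigma/k}(x\bar\Lambda_\idq)\subset S_\idq\}.
\end{equation}
To check this we localize, and assume that $R$ is local of dimension two and
that $S$ is a discrete valuation ring. The modules $\bar\Lambda$ and
$\Lambda^\sharp/\Lambda$ are annihilated by $f$ and have projective dimension at
most one over $R$. Hence they are free over $S$. The reduction of the trace form
modulo $f$ corresponds to the canonical map
$$
\Lambda/f\Lambda\lra\Lambda^\sharp/f\Lambda^\sharp=\Hom_S(\Lambda/f\Lambda,S),
$$
which has image $\bar\Lambda$ and cokernel $\Lambda^\sharp/\Lambda$. The form is
symmetric, so it descends to $\bar\Lambda$, and we obtain inclusions
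$$
\bar\Lambda\subset\Hom_S(\bar\Lambda,S)\subset\Hom_S(\Lambda/f\Lambda,S).
$$
The cokernel of the first inclusion is a torsion module, for reasons of rank. It
is also a submodule of the free module $\Lambda^\sharp/\Lambda$, and therefore
vanishes. In other words, the form on $\bar\Lambda$ is perfect. According to
Lemma \ref{dual lattice}, it is a nonzero rational multiple of
$\Tr_{\Sigma/k}(xy)$. This establishes (\ref{self dual}).

Now let $b\in B$ and $a\in\bar\Lambda_\idq$. These elements commute and are
integral over $S_\idq$. So $ba$ is integral as well, and
$\Tr_{\Sigma/k}(ba)\in S_\idq$. From (\ref{self dual}) we infer
$b\in\bar\Lambda_\idq$ for all $\idq$, whence $B\subset\bar\Lambda$. The map
$\rho:\Sigma\ra k'$ is the identity on $k'$, and sends elements that are
integral over $S$ into $B$. This gives (ii).

Finally, $\rho$ is $k'$-linear, and $\Tr_{\Sigma/k}$ is a positive integral
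multiple of $\Tr_{k'/k}\circ\rho$. So the decomposition of $\bar\Lambda_\idq$
into $B_\idq$ and the kernel of $\rho$ is orthogonal for the perfect form
$\Tr_{\Sigma/k}(xy)$. Consequently the trace form of $B_\idq$ over $S_\idq$ is
perfect, which is (iii).
\qed

\medskip
Note that (iii) holds for every $\alpha$ as above, whether or not there is a
Cohen--Macaulay maximal order. Indeed, the assertion concerns only the
two-dimensional localizations of $R$, and over these all reflexive modules are
free. We arrive at the following criterion.

\begin{theorem}
\label{criterion}
In the above situation, suppose that $R$ is local, and consider the following
two conditions:
\begin{enumerate}
\item There is a Cohen--Macaulay maximal order for $\alpha$.
\item The ramification cover $B$ is Cohen--Macaulay.
\end{enumerate}
Then {\rm (i)} implies {\rm (ii)}. If $[k':k]=2$, the conditions are equivalent.
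\end{theorem}

\proof
If (i) holds, then $B$ is a direct summand of a maximal Cohen--Macaulay
$S$-module, by Proposition \ref{direct summand}. This gives (ii). The converse
is not needed for the counterexamples, and is proved in the Appendix (Theorem
\ref{existence}).
\qed

\begin{corollary}
\label{positive cases}
Suppose that $R$ is a local ring of a smooth complex variety, and that
$[k':k]=2$. If $\dim(R)\leq 3$, or if $S$ is log terminal, then there is a
Cohen--Macaulay maximal order for $\alpha$.
\end{corollary}

\proof
In the first case $B$ is normal of dimension at most two. In the second case $B$
is log terminal, because it is \'etale over $S$ in codimension one
(\cite{Kollar; Mori}, Proposition 5.20). Either way $B$ is Cohen--Macaulay; for
the second case see loc.\ cit., Theorem 5.22.
\qed

\section{Nonexistence of Cohen--Macaulay orders}
\label{nonexistence}

Here is the answer to the problem from the Introduction:

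\begin{theorem}
\label{main result}
Let $X=\Aff^4_\CC$, and $n=2$ or $n=3$. There is a class $\alpha\in\Br(\CC(X))$
of period $n$ so that $(X,\alpha)$ is terminal, but no maximal order for
$\alpha$ over $\O_{X,0}$ is Cohen--Macaulay. The latter remains true over the
completion of $\O_{X,0}$, and over the local ring of any \'etale neighborhood of
the origin. For $n=2$ one may take the class of a quaternion algebra.
\end{theorem}

By Corollary \ref{positive cases}, a class of period two ramified along a normal
divisor cannot behave like this in smaller dimension, nor if the divisor is log
terminal. In our examples it is log canonical. We also record a global version,
which shows that such points cannot be avoided by running the minimal model
program. It will be deduced after the theorem.

\begin{corollary}
\label{minimal model}
There is a smooth projective complex fourfold $W$ and a quaternion algebra over
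$\CC(W)$, with class $\gamma$, so that $(W,\gamma)$ is terminal, $K_W+\Delta$ is
ample, and no maximal order for $\gamma$ on $W$ is Cohen--Macaulay.
\end{corollary}

\medskip
\emph{Proof of Theorem \ref{main result}:}
We start with an abelian surface $A$, an action of a group $G$ of order $n$ with
finitely many fixed points, and an ample $G$-linearized invertible sheaf $\shL$.
Set
$$
B=\bigoplus_{m\geq 0}H^0(A,\shL^{\otimes m}).
$$
We require that the ring of invariants is a hypersurface
$B^G=\CC[x_0,\ldots,x_3]/(f)$, with the $x_i$ homogeneous of positive degree.
Classical geometry provides such data for both values of $n$.

For $n=2$, choose a general quadratic form $q$ on $\bigwedge^2\CC^4$. The lines
through a point $x\in\PP^3$ form the plane $\PP(x\wedge\CC^4)$, on which $q$
cuts out a conic. This defines a conic bundle over $\PP^3$, whose discriminant
is a Kummer quartic $Y\subset\PP^3$ with sixteen nodes. The components of the
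degenerate conics are parametrized by an abelian surface $A$, and $\pi:A\ra Y$
is the quotient by an involution with sixteen fixed points. For all this see
\cite{Griffiths; Harris}, Chapter 6. We take $\shL=\pi^*\O_Y(1)$. Then
$B^G=\bigoplus H^0(Y,\O_Y(m))$ is the homogeneous coordinate ring of the quartic.

For $n=3$, let $C$ be an elliptic curve with origin $o$, and $A\subset C^3$ be
the kernel of the sum map. The symmetric group $S_3$ acts on $A$, with quotient
map $\pi:A\ra|3o|=\PP^2$. The subgroup $G$ of order three has nine fixed points.
Take $\shL=\pi^*\O_{\PP^2}(1)$. Then $B^G$ is the sum of
$B^{S_3}=\CC[x_0,x_1,x_2]$ and the module of alternating elements. Since $B$ is
a normal domain, the latter is graded and reflexive of rank one, hence generated
by a homogeneous element $x_3$. So $B^G$ is a hypersurface
$x_3^2=g(x_0,x_1,x_2)$. The surface $A/G$ is the double plane with nine cusps
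that appears in \cite{Barth}.

In both cases, let $D=\Spec(B^G)\subset X$. This is a normal prime divisor. The
complement of the vertex in $\Spec(B)$ is a $\GG_m$-torsor over $A$, and in
particular smooth. Let $Z\subset D$ be the union of the origin and the images of
the fibers over the fixed points of $G$. Then $\dim(Z)=1$, and $\Spec(B)\ra D$
is a connected \'etale $G$-torsor over $D\smallsetminus Z$. In particular,
$D\smallsetminus Z$ is smooth.

Next we construct a class $\alpha$ of period $n$ that is ramified precisely
along $D$, and has ramification cover $B$. For $n=2$, let
$\beta\in\Br(\CC(\PP^3))$ be the quaternion class of the generic conic. It is
ramified precisely along $Y$, and its residue is the double cover
$\pi:A\ra Y$. Let $\alpha$ be the preimage of $\beta$ under the smooth
projection $X\smallsetminus\{0\}\ra\PP^3$. For $n=3$ we use the Gysin sequence
$$
H^2(X\smallsetminus D,\mu_n)\lra H^1(D\smallsetminus Z,\ZZ/n\ZZ)\lra
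H^3(X\smallsetminus Z,\mu_n).
$$
The term on the right vanishes, because $Z$ has codimension three in affine
space. So the class of our torsor lifts to the term on the left, and we let
$\alpha$ be the image of a lift in $\Br(\CC(X))$. Up to sign, the first arrow
is the residue map, so $\alpha$ has the desired ramification.

The cone $\Spec(B)$ is log canonical, because $A$ is smooth with trivial
canonical class (\cite{Kollar}, Lemma 3.1). It is smooth outside the vertex and
\'etale over $D$ in codimension one. By \cite{Kollar; Mori}, Proposition 5.20,
the divisor $D$ is log canonical, and log terminal outside the origin. We have
$\Delta=(1-1/n)D$ with $1-1/n<3/4$. So Proposition \ref{terminal criterion}
shows that $(X,\alpha)$ is terminal.

On the other hand, let $\idm\subset B$ be the ideal of the vertex, which is the
only prime over the origin. The ring $B$ has dimension three, and
$$
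H^2_\idm(B)=\bigoplus_{m\in\ZZ}H^1(A,\shL^{\otimes m})\supset H^1(A,\O_A)\neq 0.
$$
Thus $B_\idm$ is not Cohen--Macaulay. By Theorem \ref{criterion}, there is no
Cohen--Macaulay maximal order for $\alpha$ over $\O_{X,0}$.

Finally, let $R$ be the completion of $\O_{X,0}$, or the local ring of an
\'etale neighborhood. The map $\O_{X,0}\ra R$ is regular and induces a bijection
on completions. Hence $R/fR$ and $B_\idm\otimes_{\O_{X,0}}R$ are normal local
rings, and in particular domains. The class induced by $\alpha$ is therefore
ramified only at the prime $fR$, and its ramification cover is
$B_\idm\otimes_{\O_{X,0}}R$. This ring has the same completion as $B_\idm$, so
it is not Cohen--Macaulay, and Theorem \ref{criterion} applies again.
\qed

\medskip
\emph{Proof of Corollary \ref{minimal model}:}
Take $n=2$ and regard $X$ as an open subset of $\PP^4$. The projection
$\PP^4\smallsetminus\{0\}\ra\PP^3$ is smooth, so $\alpha$ is ramified on $\PP^4$
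precisely along the projective cone $\bar D$ over $Y$. Outside the vertex,
$\bar D$ is singular only along sixteen lines, where it is locally the product
of a surface node and a line. Let $H\subset\PP^4$ be a general hypersurface of
degree twelve. It is smooth, misses the vertex, and is transversal to the
sixteen lines and to the smooth locus of $\bar D$. Let $W\ra\PP^4$ be the double
cover branched along $H$, and $\gamma$ and $D'$ be the preimages of $\alpha$ and
$\bar D$. Then $W$ is smooth, and $K_W$ and $D'$ are ample.

At each point of $H\cap\bar D$ there are analytic coordinates $u,v,w,t$ in which
$H$ is given by $t=0$, and $\bar D$ by $u=0$ or by $uv=w^2$. So $D'$ has the
same analytic types of singularities as $\bar D$. Being normal and connected, it
is a prime divisor. The cover is \'etale over the origin. By Theorem
\ref{main result}, no maximal order for $\gamma$ is Cohen--Macaulay at the two
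points over the origin. The last paragraph of its proof also shows that $\gamma$
does ramify along $D'$. So $\Delta=D'/2$, and Proposition
\ref{terminal criterion} shows that $(W,\gamma)$ is terminal.
\qed

\medskip
The class $\beta$ on $\PP^3$ illustrates that the obstruction also has global
consequences where no local difficulty arises. Here $\Delta=Y/2$, so
$-(K_{\PP^3}+\Delta)$ is ample. For commutative Fano varieties, Kodaira
vanishing implies that the structure sheaf has no higher cohomology. Now let
$\shA$ be any locally free maximal order for $\beta$. The constructions in
Proposition \ref{direct summand} are compatible with localization. So
(\ref{basic sequence}) yields an exact sequence
$$
0\lra\shA^\vee(-4)\lra\shA\lra\bar\shA\lra 0,
$$
and $\pi_*\O_A$ is a direct summand of $\bar\shA$. By Serre duality,
$$
2=h^1(\O_A)\leq h^1(\bar\shA)\leq h^1(\shA)+h^2(\shA^\vee(-4))=2h^1(\shA).
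$$
Hence $H^1(\PP^3,\shA)\neq 0$, whatever the degree of the algebra. Locally free
maximal orders for $\beta$ do exist: by Lemma \ref{clifford maximal} below, the
even Clifford algebra of the conic bundle is one. Its underlying sheaf is
$\O_{\PP^3}\oplus\Omega^1_{\PP^3}$, so the bound $h^1(\shA)\geq 1$ is attained.

\section{Appendix: Clifford algebras and double covers}
\label{appendix}

We return to the situation of Section \ref{ramification cover}, with $R$ a
regular local ring. It remains to supply the second half of Theorem
\ref{criterion}:

\begin{theorem}
\label{existence}
Suppose that $[k':k]=2$, and that the ramification cover $B$ is Cohen--Macaulay.
Then there is a maximal order for $\alpha$ that is free over $R$.
\end{theorem}

Write $B=S\oplus L$, where $L$ consists of the elements of trace zero. This is a
maximal Cohen--Macaulay $S$-module of rank one. The first step is to present $L$
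by a symmetric matrix. Such presentations are familiar from the theory of even
sets of nodes, see \cite{Catanese}, \cite{Casnati; Catanese} and
\cite{Beauville}. We need the following local version.

\begin{lemma}
\label{symmetric resolution}
There is a free $R$-module $E$ of finite rank and a symmetric bilinear form
$h:E\times E\ra R$, nondegenerate over $K$, with the following property: If
$F\subset E\otimes K$ denotes the dual lattice, then there is an isomorphism
$F/E\simeq L$ under which $fh(x,y)$ modulo $f$ becomes the multiplication
$L\times L\ra S$.
\end{lemma}

\proof
The multiplication induces a map $\mu:L\ra\Hom_S(L,S)$ of reflexive $S$-modules.
It is bijective, because $S\subset B$ is \'etale in codimension one. Choose a
minimal free resolution $0\ra E\ra F\ra L\ra 0$ over $R$, and note that
$fF\subset E$. By lifting the products of the images of a basis of $F$, we
obtain a symmetric form $h:F\times F\ra f^{-1}R$ so that $fh$ induces the
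multiplication on $L$. Then $h(E,F)\subset R$. So $h$ defines a map from the
complex $E\ra F$ to the dual complex $F^\vee\ra E^\vee$.

The latter is a minimal resolution of $\Ext^1_R(L,R)\simeq\Hom_S(L,S)$.
Explicitly, a linear form $\lambda$ on $E$ extends to a map $F\ra f^{-1}R$, and
its class corresponds to $f\lambda$ modulo $f$. Our map of complexes thus
induces $\mu$ on cokernels. By minimality it is an isomorphism. In particular
$h:F\ra E^\vee$ is bijective, so $h$ is nondegenerate over $K$, and $F$ is the
dual lattice of $E$.
\qed

\medskip
The second step is to pass to the even Clifford algebra. For forms of rank
three, this is the correspondence between conic bundles and quaternion orders,
compare \cite{Artin; Mumford} and \cite{CI 2011}.

\begin{lemma}
\label{clifford maximal}
Let $V$ be a discrete valuation ring with uniformizer $t$ and residue field $k$,
and $h=\langle u_1,\ldots,u_{2m},tv\rangle$ be a diagonal form with $m\geq 1$
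and $u_i,v\in V^\times$. Suppose that $\delta=(-1)^mu_1\cdots u_{2m}$ is not a
square in $k$. Then the even Clifford algebra $C_0(h)$ is a maximal order. Its
radical is generated by a single element, both as a left and as a right ideal,
and the quotient by the radical has center $k(\sqrt\delta)$.
\end{lemma}

\proof
The algebra $\Lambda=C_0(h)$ is an order in a central simple algebra, because
the rank of $h$ is odd. Let $e_1,\ldots,e_{2m},e$ be the orthogonal basis, and
$h'=\langle u_1,\ldots,u_{2m}\rangle$. Then $\Lambda=C_0(h')\oplus C_1(h')e$.
The element $\varpi=e_1e$ satisfies $\varpi^2=-u_1vt$. Using that $e_1$ is
invertible in the full Clifford algebra, we find
$$
\varpi\Lambda=\Lambda\varpi=tC_0(h')\oplus C_1(h')e.
$$
The quotient by this ideal is the even Clifford algebra of $h'\otimes k$, which
is central simple over the field $k(\sqrt\delta)$. The ideal is nilpotent modulo
$t$, so it is the radical. It is free as a left module, whence $\Lambda$ is
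maximal.
\qed

\medskip
\emph{Proof of Theorem \ref{existence}:}
Take $(E,h)$ as in Lemma \ref{symmetric resolution}. The module $F/E\simeq L$ is
annihilated by $f$ and has length one at $\idp$. So $\det(h)$ equals $f$ up to a
unit. We add to $h$ a diagonal unimodular form of rank one or two, which does
not affect the conclusion of the lemma. In this way we achieve that the rank is
an odd number $2m+1\geq 3$, and that $\det(h)=(-1)^mf$ in some basis.

Over $R_\idp$ the form can be diagonalized, say
$h=\langle u_1,\ldots,u_{2m},fv\rangle$ with units $u_i$ and $v$. Set
$\delta=(-1)^mu_1\cdots u_{2m}$. Comparing determinants, we see that $\delta v$
is a square. If $e$ denotes the last basis vector, then the class of $e/f$
generates $L_\idp$, and its square in $B_\idp$ is the class of
$fh(e/f,e/f)=v$. Hence
$$
k'=k(\sqrt v)=k(\sqrt\delta).
$$
By Lemma \ref{clifford maximal}, the free order $C_0(h)$ is maximal at $\idp$,
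and the residue of its Brauer class cuts out $k'$. A character of order two is
determined by the field it cuts out, so this residue equals the residue of
$\alpha$. At the other primes of height one, $h$ is unimodular and $C_0(h)$ is
an Azumaya algebra.

The difference $\alpha-[C_0(h)\otimes K]$ is therefore unramified at all primes
of height one. By purity for the Brauer group \cite{Cesnavicius} it lies in
$H^2(R,\GG_m)$, and by Gabber's theorem \cite{Gabber} it is the class of an
Azumaya $R$-algebra $\Lambda_0$. Then $\Lambda=C_0(h)\otimes_R\Lambda_0$ is a
free order in an algebra of class $\alpha$. It is Azumaya where $f$ is
invertible. At $\idp$ its radical is generated by $\varpi\otimes 1$, with simple
quotient. So $\Lambda$ is reflexive and maximal in codimension one, and thus
maximal.
\qed

\begin{thebibliography}{99}

\bibitem{Antieau; Chan}
B.\ Antieau, K.\ Chan:
Maximal orders in unramified central simple algebras.
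arXiv:1412.2164.

\bibitem{Antieau; Williams}
B.\ Antieau, B.\ Williams:
Unramified division algebras do not always contain Azumaya maximal orders.
Invent.\ Math.\ 197 (2014), 47--56.

\bibitem{Artin; de Jong}
M.\ Artin, A.\ J.\ de Jong:
Stable orders over surfaces.
Unpublished manuscript.

\bibitem{Artin; Mumford}
M.\ Artin, D.\ Mumford:
Some elementary examples of unirational varieties which are not rational.
Proc.\ London Math.\ Soc.\ 25 (1972), 75--95.

\bibitem{Auslander; Goldman}
M.\ Auslander, O.\ Goldman:
Maximal orders.
Trans.\ Amer.\ Math.\ Soc.\ 97 (1960), 1--24.

\bibitem{Barth}
W.\ Barth:
K3 surfaces with nine cusps.
Geom.\ Dedicata 72 (1998), 171--178.

\bibitem{Beauville}
A.\ Beauville:
Determinantal hypersurfaces.
Michigan Math.\ J.\ 48 (2000), 39--64.

\bibitem{Casnati; Catanese}
G.\ Casnati, F.\ Catanese:
Even sets of nodes are bundle symmetric.
J.\ Differential Geom.\ 47 (1997), 237--256.

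\bibitem{Catanese}
F.\ Catanese:
Babbage's conjecture, contact of surfaces, symmetric determinantal varieties
and applications.
Invent.\ Math.\ 63 (1981), 433--465.

\bibitem{Cesnavicius}
K.\ \v{C}esnavi\v{c}ius:
Purity for the Brauer group.
Duke Math.\ J.\ 168 (2019), 1461--1486.

\bibitem{CCT}
D.\ Chan, K.\ Chan, L.\ de Thanhoffer de V\"olcsey, C.\ Ingalls, K.\ Jabbusch,
S.\ Kov\'acs, R.\ Kulkarni, B.\ Lerner, B.\ Nanayakkara, S.\ Okawa,
M.\ Van den Bergh:
The minimal model program for b-log canonical divisors and applications.
arXiv:1707.00834.

\bibitem{CI 2005}
D.\ Chan, C.\ Ingalls:
The minimal model program for orders over surfaces.
Invent.\ Math.\ 161 (2005), 427--452.

\bibitem{CI 2011}
D.\ Chan, C.\ Ingalls:
Conic bundles and Clifford algebras.
arXiv:1101.1705.

\bibitem{CI 2026}
D.\ Chan, C.\ Ingalls:
Some terminal orders on 3-folds.
arXiv:2607.02950.

\bibitem{Elkik}
R.\ Elkik:
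Rationalit\'e des singularit\'es canoniques.
Invent.\ Math.\ 64 (1981), 1--6.

\bibitem{Gabber}
O.\ Gabber:
Some theorems on Azumaya algebras.
In: Groupe de Brauer, pp.\ 129--209.
Lecture Notes in Math.\ 844. Springer, Berlin, 1981.

\bibitem{Griffiths; Harris}
P.\ Griffiths, J.\ Harris:
Principles of algebraic geometry.
Wiley, New York, 1978.

\bibitem{de Jong}
A.\ J.\ de Jong:
A result of Gabber.
Unpublished manuscript.

\bibitem{Kawakita}
M.\ Kawakita:
Inversion of adjunction on log canonicity.
Invent.\ Math.\ 167 (2007), 129--133.

\bibitem{Kollar}
J.\ Koll\'ar:
Singularities of the minimal model program.
Cambridge University Press, Cambridge, 2013.

\bibitem{Kollar; Mori}
J.\ Koll\'ar, S.\ Mori:
Birational geometry of algebraic varieties.
Cambridge University Press, Cambridge, 1998.

\bibitem{Reiner}
I.\ Reiner:
Maximal orders.
Oxford University Press, Oxford, 2003.

\bibitem{Saltman}
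D.\ Saltman:
Lectures on division algebras.
CBMS Regional Conference Series in Mathematics 94.
American Mathematical Society, Providence, 1999.

\end{thebibliography}

\end{document}
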